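\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BO}{\mathcal{BO}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Bi-orders on free products are not isolated:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short algebraic proof of Muliarchyk's theorem that a free product of two non-trivial bi-orderable groups has no isolated bi-order. An induction on word length replaces the step of putting two actions on the real line in general position. The perturbation of the order comes from an explicit shift map, and the proof applies directly to groups of any cardinality.
\end{abstract}

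\section{Introduction}

A \emph{bi-order} on a group $\Gamma$ is a total order preserved by multiplication on both sides. It is determined by its \emph{positive cone} $P=\{g\mid g>1\}$. The positive cones are exactly the conjugation-invariant subsemigroups $P$ for which $\Gamma=P\sqcup\{1\}\sqcup P^{-1}$.

The set $\BO(\Gamma)$ of bi-orders carries the topology of Sikora \cite{Sikora}, in which a basic open set is specified by requiring finitely many elements to be positive. Thus a bi-order is \emph{isolated} when finitely many inequalities determine it.

McCleary \cite{McCleary} showed that non-abelian free groups have no isolated left orders, and Rivas \cite{Rivas} extended this to free products. For bi-orders, the case of free groups is due to Dovhyi and Muliarchyk \cite{DM}, and that of free products to Muliarchyk \cite[Theorem 1]{Mul}. The purpose of this note is to give a simpler proof of the last result.

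\begin{theorem}[Muliarchyk]\label{main}
If $G$ and $H$ are non-trivial bi-orderable groups, then $\BO(G*H)$ has no isolated points.
\end{theorem}

The proof in \cite{Mul} follows Rivas in conjugating one factor of $F=G*H$ by a homeomorphism $\tau$ of the line. The difficulty is to bi-order $F*\langle\tau\rangle$ compatibly with the action. For this, the actions of $F$ and $\langle\tau\rangle$ are put in general position, or \emph{merged}, by an infinite sequence of perturbations, and then the germs of the resulting homeomorphisms are analyzed. Working on the line requires the groups to be countable. The same machinery reproves in \cite{Mul} that free products are bi-orderable. Alonso and Rivas \cite{AR} recently gave a simpler dynamical proof of that fact, using one particular ping-pong action. For Theorem \ref{main}, however, one has to start from an arbitrary order on $F$.

We keep the outer strategy of \cite{Rivas,Mul}: the division into two cases, the conjugation of one factor, and the choice of a word that first carries a point past a threshold. The cocycle in Proposition \ref{exist} is a variant of the one in \cite{DM,Mul}. Adding free factors to its group of values already appears in \cite{DM}, and deleting inactive letters from a word appears in \cite{Mul,AR}.

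There are two new steps. First, we read signs from the cocycle itself, rather than from the direction in which points move. Then \emph{any} two realizations on the same ordered set can be combined, with no general position assumption (Proposition \ref{free}). Second, the line is no longer needed, so we can take for $\tau$ a shift on a lexicographic power, a standard device in the theory of ordered permutation groups. This yields a commutator whose sign may be chosen at will.

Besides elementary properties of convex subgroups, we use two classical theorems, both of which can be found in \cite{DNR}.
\begin{itemize}
\item (H\"older) A bi-ordered group with no proper non-trivial convex subgroup is abelian.
\item (Vinogradov \cite{Vin}) A free product of two bi-orderable groups is bi-orderable. We need this only when one factor is $\Z$.
\end{itemize}

\section{Cocycle Realization}

We write $g^u=ugu^{-1}$. A \emph{chain} is a totally ordered set, and all actions on chains preserve the order.

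Let $\Gamma$ act on a chain $X$, and let $S$ be a group. A \emph{cocycle} is a map $\sigma:\Gamma\times X\to S$ with $\sigma(gh,x)=\sigma(g,hx)\sigma(h,x)$. Equivalently, the formula
\begin{equation}\label{skew}
g(x,s)=(gx,\ \sigma(g,x)s)
\end{equation}
defines an action on $X\times S$. Note that $\sigma(\cdot,x)$ is a homomorphism on the stabilizer of $x$.

We call the action together with the cocycle a \emph{realization} of $\Gamma$ on $X$ with coefficients in $S$ if every $g\ne1$ has a \emph{critical point} $t_g\in X$ such that
\begin{equation}\label{real}
\sigma(g,x)\neq1\iff x\le t_g,
\qquad\text{and}\qquad
gx=x\ \text{ for all }x\ge t_g.
\end{equation}
The \emph{leading coefficient} of $g$ is $\ell(g)=\sigma(g,t_g)\neq 1$.

For $x\ge t_g$, expanding both sides of $\sigma(g^uu,x)=\sigma(ug,x)$ gives $\sigma(g^u,ux)=\sigma(g,x)^{\sigma(u,x)}$. Hence
\begin{equation}\label{conj}
t_{g^u}=ut_g,\qquad \ell(g^u)=\ell(g)^{\sigma(u,t_g)}.
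\end{equation}

\begin{proposition}\label{pull}
Given a realization of $\Gamma$ and any bi-order on its coefficient group, the set $P=\{g\neq1\mid \ell(g)>1\}$ is the positive cone of a bi-order on $\Gamma$.
\end{proposition}

\begin{proof}
By \eqref{conj}, $P$ is invariant under conjugation. For $x\ge t_g$ we have $\sigma(g^{-1},x)=\sigma(g,x)^{-1}$, so $\ell(g^{-1})=\ell(g)^{-1}$ and $\Gamma=P\sqcup\{1\}\sqcup P^{-1}$. Let $g,h\in P$ and $t=\max(t_g,t_h)$. For $x\geq t$ we have $\sigma(gh,x)=\sigma(g,x)\sigma(h,x)$. This is trivial for $x>t$ and positive for $x=t$, so $gh\in P$.
\end{proof}

The next proposition takes the place of merging.

\begin{proposition}\label{free}
Any realizations of groups $A$ and $B$ on the same chain $X$, with coefficients in $S_A$ and $S_B$, extend to a realization of $A*B$ on $X$ with coefficients in $S_A*S_B$.
\end{proposition}

\begin{proof}
Both groups act on $X\times(S_A*S_B)$ by \eqref{skew}. So $A*B$ acts by maps of the same form, which extends the action on $X$ and the cocycle. We verify \eqref{real} by induction on the length of a non-empty reduced word $w=a_n\cdots a_1$. Put $w_j=a_j\cdots a_1$ and $w_0=1$, so that
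\begin{equation}\label{prod}
\sigma(w,x)=\sigma(a_n,w_{n-1}x)\cdots\sigma(a_2,w_1x)\,\sigma(a_1,x).
\end{equation}
Let $m$ be the least of the points $w_{j-1}^{-1}t_{a_j}$, attained at $j=i$, and let $w'$ be obtained from $w$ by deleting $a_i$.

If $x\le m$, all factors in \eqref{prod} are non-trivial. They lie alternately in $S_A$ and $S_B$, so $\sigma(w,x)\ne1$. If $x\ge m$, then $a_i$ fixes $w_{i-1}x$, so $wx=w'x$. If $x>m$, then in addition $\sigma(a_i,w_{i-1}x)=1$, so $\sigma(w,x)=\sigma(w',x)$.

Therefore \eqref{real} holds with $t_w=m$ if $w'=1$. Otherwise $t_{w'}$ exists by induction, and \eqref{real} holds with $t_w=\max(m,t_{w'})$.
\end{proof}

It remains to realize a given bi-ordered group $F$. Its convex subgroups form a chain $\Lambda$ under inclusion, on which $F$ acts by conjugation. Let $D_f\in\Lambda$ be the smallest convex subgroup containing $f$. Every $D\ge D_f$ in $\Lambda$ contains $f$, and so is fixed by $f$.

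\begin{proposition}\label{exist}
Suppose that the action of $F$ on $\Lambda$ is extended to a chain $X\supseteq\Lambda$, so that each $f\in F$ fixes all $x\geq D_f$. Then this action is part of a realization with coefficients in a bi-ordered group $S$, such that
\begin{enumerate}
\item[(a)] $t_f=D_f$ for $f\neq 1$, and $\ell(f)>1$ for $f>1$;
\item[(b)] $\sigma(f,x)$ and $\sigma(f',x')$ commute whenever $x$ and $x'$ lie in different orbits.
\end{enumerate}
\end{proposition}

\begin{proof}
For $x\in X$ let $F_x$ be the stabilizer of $x$, and let $C_x=\{1\}\cup\{f\mid D_f<x\}$. The set $C_x$ is the union of $\{1\}$ and all convex subgroups $D<x$, so it is a convex subgroup. It lies in $F_x$ by assumption, and $uC_xu^{-1}=C_{ux}$. Thus $C_x$ is normal in $F_x$, and $F_x/C_x$ inherits a bi-order.

Choose a set $R\subseteq X$ of orbit representatives, and write each $x\in X$ as $x=r_x\bar x$ with $r_x\in F$ and $\bar x\in R$. Let $\Z[X]$ be the free abelian group on symbols $[x]$, and set
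\[
S=\Z[X]\times\bigoplus_{y\in R}F_y/C_y,
\qquad
\sigma(f,x)=\bigl([fx]-[x],\ r_{fx}^{-1}fr_x\,C_{\bar x}\bigr),
\]
where the second entry lies in the summand indexed by $\bar x$. Order $S$ lexicographically, extending the orders of the summands. Both entries of $\sigma$ satisfy the cocycle identity by telescoping, and (b) holds because distinct summands commute and $\Z[X]$ is central.

We have $\sigma(f,x)=1$ if and only if $fx=x$ and $r_x^{-1}fr_x\in C_{\bar x}$, that is, if and only if $f\in C_x$. This gives \eqref{real} with $t_f=D_f$. Finally, $\ell(f)$ is a non-trivial coset in a single summand, represented by a conjugate of $f$. So it has the sign of $f$.
\end{proof}

\section{Free Products}

In this section we prove Theorem \ref{main}. Fix a bi-order $<$ on $F=G*H$ and elements
\[
1<f_1<\dots<f_n,\qquad n\geq 1.
\]
We must find a bi-order other than $<$ in which all the $f_i$ are positive.

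We will twice use the following standard construction. Let $N$ be a normal subgroup of $\Gamma$. A bi-order on $\Gamma/N$ and a $\Gamma$-invariant bi-order on $N$ combine to a \emph{lexicographic} bi-order on $\Gamma$, in which elements outside $N$ have the sign of their image. Reversing the order on $N$ gives another such bi-order.

\begin{lemma}\label{nomin}
The group $F$ has no smallest non-trivial convex subgroup.
\end{lemma}

\begin{proof}
Such a subgroup $D$ would be normal, and abelian by H\"older's theorem. Take $1\ne d\in D$. Since $G$ is infinite, there is $g\in G$ such that the reduced form of $w=d^g$ begins and ends with letters of $G$. For $1\ne h\in H$, the reduced forms of $w\cdot w^h$ and $w^h\cdot w$ begin in different factors. So $w,w^h\in D$ do not commute, a contradiction.
\end{proof}

By a \emph{suffix} of $f\in F$ we mean a terminal segment of its reduced form, including $1$ and $f$. By Lemma \ref{nomin}, there is a non-trivial convex subgroup $c$ such that, in the chain $\Lambda$,
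\begin{equation}\label{threshold}
c<w\cdot D_{f_i}\qquad\text{for every $i$ and every suffix $w$ of $f_i$.}
\end{equation}
Put $p=D_{f_1}$.

Suppose first that the whole orbit of $p$ lies above $c$. Then no conjugate of $c$ contains $f_1$. The union $N$ of these conjugates is a non-trivial normal convex subgroup. It does not contain $f_1$, so by convexity it contains no $f_i$. Reversing the order on $N$ gives the required bi-order.

Otherwise, take a shortest reduced word that sends $p$ to a point $\le c$. It is non-empty by \eqref{threshold}, so we can write it as $hv$, where $h$ is its leftmost letter. By symmetry we may assume $h\in H$. Minimality gives
\begin{equation}\label{path}
wp>c\qquad\text{for every suffix $w$ of $v$.}
\end{equation}
Since $hvp\le c<vp$, we have $h^2vp<hvp\le c$. Set
\[
u=h^2v,\qquad q=up<c.
\]

\medskip\noindent\textbf{The shift.}
Let $X$ be the set of sequences $(x_j)_{j\in\Z}$ in $\Lambda$ with $x_j=c$ for all but finitely many $j$. Compare two sequences at the least index where they differ. Identify $D\in\Lambda$ with the sequence having $D$ in position $0$ and $c$ elsewhere. In particular, $c$ is the constant sequence.

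The subset $X_0=\{x\mid x_j=c\text{ for all }j<0\}$ is convex in $X$. Let $F$ act on $X_0$ through the coordinate $x_0$, and trivially outside $X_0$. This action preserves the order. If $x\geq D_f$, then either $x\notin X_0$ or $x_0\ge D_f$, and in both cases $fx=x$. So Proposition \ref{exist} gives a realization of $F$ on $X$ with coefficients in a bi-ordered group $S$.

Shifting sequences is an automorphism of the chain $X$ that fixes $c$. We can therefore define a realization of an infinite cyclic group $\langle\tau\rangle$, with coefficients in an infinite cyclic group $\langle z\rangle$, by
\[
\begin{aligned}
(\tau x)_j&=x_{j-1}, &\quad \sigma(\tau^m,x)&=z^m &\quad&\text{if }x\le c,\\
\tau x&=x, & \sigma(\tau^m,x)&=1 &&\text{if }x>c.
\end{aligned}
\]
All its critical points equal $c$. The sequence $b=\tau^{-1}q$ has the entry $q<c$ in position $-1$ and $c$ elsewhere. Hence $b$ is fixed by $F$ and lies below every point of $\Lambda$.

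By Proposition \ref{free}, the two realizations extend to a realization of $F*\langle\tau\rangle$ with coefficients in $T=S*\langle z\rangle$. Let
\[
\phi:F\to F*\langle\tau\rangle
\]
be the homomorphism that is conjugation by $\tau$ on $G$ and the identity on $H$. It is injective, since setting $\tau=1$ gives a left inverse. By Proposition \ref{pull}, every bi-order on $T$ yields a bi-order $\prec$ on $F$, where for $f\neq1$
\begin{equation}\label{neworder}
f\succ1\iff \ell(\phi(f))>1.
\end{equation}

\medskip\noindent\textbf{The given elements.}
In the action \eqref{skew} on $X\times T$, the element $\tau$ fixes every pair $(x,s)$ with $x>c$. Applying the letters of $f\in F$ one at a time, we get
\begin{equation}\label{same}
\phi(f)(x,1)=f(x,1)\qquad\text{if $wx>c$ for every suffix $w$ of $f$.}
\end{equation}
By \eqref{threshold}, this applies to $f_i$ and all $x\geq D_{f_i}$. Therefore
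\begin{equation}\label{keep}
t_{\phi(f_i)}=D_{f_i},\qquad \ell(\phi(f_i))=\ell(f_i),
\end{equation}
and $\ell(f_i)$ is a positive element of $S$.

\medskip\noindent\textbf{A commutator of either sign.}
Choose $1\ne g\in G$, and put
\[
a=f_1^u,\qquad k=a^ga^{-1},\qquad \alpha=\sigma(a,q),\qquad\beta=\sigma(g,b).
\]
The elements $\alpha,\beta\in S$ are non-trivial, because $q=t_a$ and $b<t_g$. They commute by Proposition \ref{exist}(b), because the $F$-orbit of $b$ is $\{b\}$.

By \eqref{path} and \eqref{same}, we have $\phi(u)(p,1)=h^2\phi(v)(p,1)=u(p,1)$. So \eqref{conj} and \eqref{keep} show that $\phi(a)$ has the same critical point $q$ and the same leading coefficient $\alpha$ as $a$. Next,
\[
\phi(g)(q,1)=\tau g\,(b,z^{-1})=\tau(b,\beta z^{-1})=(q,\ z\beta z^{-1}).
\]
By \eqref{conj}, the element $\phi(a^g)$ also has critical point $q$, and its leading coefficient is $\alpha^{z\beta z^{-1}}$. Both $\phi(a)$ and $\phi(a^g)$ fix every $x\geq q$. It follows that $\sigma(\phi(k),x)=1$ for $x>q$, while
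\[
\sigma(\phi(k),q)=z\,\beta\,z^{-1}\,\alpha\,z\,\beta^{-1}z^{-1}\alpha^{-1}=:\kappa.
\]
This is a non-empty reduced word in $T=S*\langle z\rangle$. Hence $k\neq1$ and $\ell(\phi(k))=\kappa$. Since $\alpha$ and $\beta$ commute, $\kappa$ lies in the kernel $K$ of the retraction $T\to S$, $z\mapsto1$.

By Vinogradov's theorem $T$ is bi-orderable, so $K$ has a $T$-invariant bi-order. Combine this order, or its reverse, lexicographically with the order on $S=T/K$. We obtain two bi-orders on $T$ that extend the order on $S$ and give $\kappa$ opposite signs. The corresponding bi-orders \eqref{neworder} on $F$ make every $f_i$ positive by \eqref{keep}, and they give $k$ opposite signs. One of them is therefore different from $<$. This proves Theorem \ref{main}.\qed

\end{document}
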